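\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPsi}{\cP_{\mathrm{si}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\ess}{ess}

\begin{document}

\title{\textbf{Encoding Semiconstrained Systems with Spacers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elishco, Meyerovitch, and Schwartz showed that a closed convex fat
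semiconstrained system contains fully constrained systems of nearly the
same capacity, whereas no proper fully constrained system contains it.
Their proof of the first statement rests on a large-deviations formula
for the capacity. We give a short elementary proof of both statements.
Admissible words are padded with a fixed word whose subword counts lie
deep inside the cone of admissible counts, and the padded words can then
be glued freely. The only outside result needed is the existence of
Eulerian cycles. We also show that the sliding-window form of the
theorem requires an assumption made tacitly in the original proof, and
we reprove the refinement for containing systems with forbidden words.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{constrained} code protects a storage or transmission
channel by never using the patterns that the channel handles badly
\cite{Imm04}. This protection costs rate, and some of the rate can be
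recovered by tolerating the harmful patterns as long as they are rare.
\emph{Semiconstrained systems (SCSs)} \cite{EMS16} formalize the
compromise: a word is admissible when the empirical distribution of its
length-$k$ subwords lies in a given set $\Gamma$. Frequency constraints
of this kind already appear in \cite{MarRot92}. Capacity-achieving codes
for prescribed target frequencies were constructed in \cite{BuzSie17},
and more recently in \cite{MJKL26}.

The difficulty in encoding a general SCS is that neither a concatenation
nor a subword of admissible words has to be admissible. The main result
of Elishco, Meyerovitch, and Schwartz \cite{EMS18} is that this costs
nothing asymptotically. If $\Gamma$ is closed, convex, and \emph{fat},
then it contains ordinary (\emph{fully constrained}) systems whose
capacity is arbitrarily close to its own. They give a block version and
a sliding-window version of this statement. They also show that
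approximation from the outside fails, since a fully constrained system
containing a fat SCS can forbid nothing.

The proof in \cite{EMS18}, which is the only one we know of, shrinks
$\Gamma$ to a set $\Gamma_\epsilon$ and uses three separate frequency
estimates to show that words assembled from $\Gamma_\epsilon$ stay in
$\Gamma$. It then has to show that shrinking loses little capacity. This
is the deep step. It is taken from the relative-entropy formula for the
capacity \cite{EMS16}, which in turn comes from large-deviations theory.

In this work $\Gamma$ is not shrunk. We keep \emph{all} the admissible
words of length $n$, and put one fixed word of length $o(n)$, a
\emph{spacer}, on both sides of each. The spacer satisfies the
constraints with enough room to absorb the windows that straddle the
seams. No word is discarded, so the rate tends to the capacity by the
definition of capacity. We need no entropy formula and no continuity of
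the capacity, and a single gluing lemma replaces the three estimates.
The same spacer settles the question of containing systems.

One statement has to be corrected. Fatness is defined relative to the
shift-invariant measures, and with this definition the sliding-window
version is false (Example~\ref{ex:counter}). We prove it under the
assumption that $\Gamma$ has a shift-invariant interior point, which the
original proof also needs. The block version and the results on
containing systems are proved under the original hypotheses.

Several of the ingredients are known. Merging words between blocks are
classical in constrained coding \cite{Imm04}, and
\cite[Sec.~V]{EMS18} suggests them as a way to keep forbidden words out
of the seams. Concatenating words whose statistics lie in a convex set
is the subadditivity method of Ruelle and Lanford (see \cite{Lan73} and
\cite[Ch.~6]{DemZei98}). Concatenations of typical words also give the
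invariant sets of nearly full entropy in \cite{EKW94,PfiSul05}.
Realizing a rational measure by an Eulerian cycle is standard, and is
used in \cite[Lemma~18]{EMS18}. In \cite{MJKL26}, a typical prefix is
completed to an Eulerian cycle by a tail that depends on the prefix. Our
contribution is the observation that one fixed Eulerian word can absorb
all the boundary effects, so that admissible words never have to be
counted.

Section~\ref{sec:defs} sets up the notation and constructs the spacers.
Section~\ref{sec:below} treats contained systems, and
Section~\ref{sec:above} treats containing systems.
Section~\ref{sec:ess} proves the refinement in which some words are
forbidden outright. We close with some remarks in
Section~\ref{sec:conc}. All references to statements and proofs in
\cite{EMS18} are to its arXiv version.

\section{Preliminaries}
\label{sec:defs}

\subsection{Semiconstrained Systems}

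Fix a finite alphabet $\Sigma$ and an integer $k\geq 1$. For a set of
words $S$, we write $S^+$ for the set of concatenations of one or more
words from $S$. The \emph{capacity} of $S$ is
\[
\ccap(S)=\limsup_{n\to\infty}\frac1n\log_2\abs{S\cap\Sigma^n}.
\]

We equip $\R^{\Sigma^k}$ with the $\ell_1$-norm $\norm{\cdot}$, and let
$\cP\subseteq\R^{\Sigma^k}$ be the simplex of probability measures on
$\Sigma^k$. For a word $\omega$ of length at least $k$, the \emph{count
vector} $c(\omega)\in\R^{\Sigma^k}$ records how many times each
$\phi\in\Sigma^k$ occurs in $\omega$. Its empirical distribution is
$\fr_\omega=c(\omega)/(\abs{\omega}-k+1)$.

\begin{definition}
An \emph{SCS} is a set $\Gamma\subseteq\cP$. A word $\omega$ is
\emph{admissible} if $\abs{\omega}\geq k$ and $\fr_\omega\in\Gamma$. The
set of admissible words is denoted $\cB(\Gamma)$, and
$\cB_n(\Gamma)=\cB(\Gamma)\cap\Sigma^n$.
\end{definition}

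The \emph{shift-invariant} measures are the elements of
$\cPsi=\cP\cap V$, where
\[
V=\Big\{x\in\R^{\Sigma^k} ~:~ \sum_{a\in\Sigma}x(\psi a)=\sum_{a\in\Sigma}x(a\psi)
\text{ for all }\psi\in\Sigma^{k-1}\Big\}.
\]

\begin{definition}
An SCS $\Gamma$ is \emph{fat} if $\Gamma\cap\cPsi$ is non-empty and has
the same closure as its interior relative to $\cPsi$. It is
\emph{thick} if some shift-invariant measure lies in the interior of
$\Gamma$ relative to $\cP$.
\end{definition}

The first notion is that of \cite{EMS18}, where non-emptiness is
implicit. We use it only to obtain one interior point of
$\Gamma\cap\cPsi$. A typical thick SCS is given by upper bounds on
pattern frequencies that some shift-invariant measure satisfies
strictly.

\subsection{Fully Constrained Systems}

Let $G$ be a finite directed graph whose edges are labeled by words of a
common length $q\geq1$. The labels of its non-empty walks form a
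language $\cL(G)$. A graph with one vertex presents a block code, and
any system defined by a finite list of forbidden words is presented by a
graph with $q=1$ \cite{LinMar95}. As in \cite{EMS18}, these languages
are used to define
\[
\ccap^{\subseteq}(\Gamma)=\sup_{\cL(G)\subseteq\cB(\Gamma)}\ccap(\cL(G)),
\qquad
\ccap^{\supseteq}(\Gamma)=\inf_{\cL(G)\supseteq\cB(\Gamma)}\ccap(\cL(G)).
\]
A language is \emph{eventually contained} in $\cB(\Gamma)$ if all but
finitely many of its words are admissible.

The \emph{de Bruijn graph} has vertex set $\Sigma^{k-1}$. Each
$\phi\in\Sigma^k$ is an edge, leading from the $(k-1)$-prefix of $\phi$
to its $(k-1)$-suffix. A word $\omega$ of length at least $k$ is
\emph{spelled} by the walk formed by its successive length-$k$ windows,
and $c(\omega)$ counts the edges of this walk.

\subsection{Margins and Spacers}

We need two counting facts. First, a walk leaves a vertex as often as it
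enters it, except at its two ends. Hence, for $\abs{\omega}\geq k$ and
$\psi\in\Sigma^{k-1}$,
\begin{equation}
\label{eq:ends}
\sum_{a\in\Sigma}c(\omega)(\psi a)-\sum_{a\in\Sigma}c(\omega)(a\psi)
=\mathbf{1}[\omega\text{ begins with }\psi]-\mathbf{1}[\omega\text{ ends with }\psi].
\end{equation}
Thus $c(\omega)\in V$ exactly when $\omega$ begins and ends with the
same $k-1$ letters. We call such a word \emph{shift invariant}.

Second, suppose that $\omega$ contains $j\geq1$ non-overlapping subwords
$\omega_1,\dots,\omega_j$, each of length at least $k$, which leave $g$
letters of $\omega$ uncovered. The vector $c(\omega)-\sum_i c(\omega_i)$
counts the windows that lie in none of the $\omega_i$. A word of length
$\ell$ has $\ell-k+1$ windows, so
\begin{equation}
\label{eq:seams}
\Big\|c(\omega)-\sum_{i=1}^j c(\omega_i)\Big\|=g+(j-1)(k-1).
\end{equation}

To avoid normalizing, we work with the cone
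\[
C=\{t\mu ~:~ t\geq0,\ \mu\in\Gamma\}.
\]
A word $\omega$ of length at least $k$ is admissible if and only if
$c(\omega)\in C$. If $\Gamma$ is convex, then $C$ is closed under
addition. From now on $W$ denotes either $V$ or $\R^{\Sigma^k}$. The
first choice serves fat systems and the second serves thick ones.

\begin{definition}
A vector $x\in W$ has \emph{margin} $r\geq0$ if $x+e\in C$ for all
$e\in W$ with $\norm{e}\leq r$. A word $\omega$ of length at least $k$
has margin $r$ if $c(\omega)$ does.
\end{definition}

Margins obey the following rules.
\begin{itemize}
\item[(M1)] If $x$ has margin $r$, and $y\in W$ satisfies
$\norm{y-x}\leq d\leq r$, then $y$ has margin $r-d$. This is the
triangle inequality.
\item[(M2)] If $x$ has margin $r$ and $t>0$, then $tx$ has margin $tr$,
because $C$ is a cone.
\item[(M3)] If $\Gamma$ is convex, and $x$ and $x'$ have margins $r$ and
$r'$, then $x+x'$ has margin $r+r'$. To see this, split $e$ between $x$
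and $x'$ in the ratio $r:r'$.
\end{itemize}

The next lemma uses Euler's theorem: if a finite directed multigraph is
strongly connected and each vertex has equal in-degree and out-degree,
then some closed walk uses every edge exactly once.

\begin{lemma}[Spacers]
\label{lem:spacer}
Let $\Gamma$ be fat and $W=V$, or let $\Gamma$ be thick and
$W=\R^{\Sigma^k}$. There is a constant $A$ such that for every integer
$r\geq1$ some shift-invariant word of length at most $Ar$ has margin
$r$.
\end{lemma}

\begin{IEEEproof}
In both cases $\Gamma$ contains a neighborhood, in $\cP\cap W$, of some
$\nu\in\cPsi$. After moving $\nu$ slightly towards the uniform measure,
we may assume that all its entries are positive. Every $x\in W$ close
enough to $\nu$ then has positive entries and satisfies
$x/\norm{x}\in\Gamma$, so $x\in C$. Since $V$ is defined by integer
equations, its rational points are dense in it. Hence some rational
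point of $V$ near $\nu$ has positive entries and a positive margin. By
(M2), a suitable multiple $v\in V$ of this point has positive integer
entries and margin $1$.

Replace each edge $\phi$ of the de Bruijn graph by $rv(\phi)$ parallel
copies. The result is strongly connected because $v$ is positive, and
its in-degrees equal its out-degrees because $v\in V$. An Eulerian cycle
spells a word with count vector $rv$. This word is shift invariant, has
margin $r$ by (M2), and has length $r\norm{v}+k-1$.
\end{IEEEproof}

\section{Reaching Capacity from Below}
\label{sec:below}

In this section $\Gamma$ is convex, and we are in one of two settings:
\begin{itemize}
\item[(F)] $\Gamma$ is closed and fat, and $W=V$;
\item[(T)] $\Gamma$ is thick, and $W=\R^{\Sigma^k}$.
\end{itemize}
Call a word \emph{robust} if it has margin $k$. Robust words are
admissible. We show that they can be glued together, and that every
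admissible word becomes robust after a little padding.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $c(\omega)\in W$. If $\omega$ contains $j$ non-overlapping robust
subwords that leave fewer than $j$ of its letters uncovered, then
$\omega$ is robust.
\end{lemma}

\begin{IEEEproof}
By (M3), the sum of the $j$ count vectors has margin $jk$. By
\eqref{eq:seams}, its distance from $c(\omega)$ is at most
$(j-1)+(j-1)(k-1)=(j-1)k$. Now apply (M1).
\end{IEEEproof}

\begin{lemma}[Padding]
\label{lem:pad}
There are shift-invariant words $\sigma_n$, $n\geq k$, with
$\abs{\sigma_n}=o(n)$, such that $\sigma_n\omega\sigma_n$ is robust for
every $\omega\in\cB_n(\Gamma)$.
\end{lemma}

\begin{IEEEproof}
Let $d_n$ be the least non-negative integer such that, for every
$\omega\in\cB_n(\Gamma)$, some $x\in C\cap W$ satisfies
$\norm{c(\omega)-x}\leq d_n$. In setting (T) we have $d_n=0$. In setting
(F), consider any sequence of admissible words whose lengths tend to
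infinity. Every limit point of their empirical distributions lies in
$V$ by \eqref{eq:ends}, and in $\Gamma$ because $\Gamma$ is closed.
Since $\cP$ is compact, the distance from $\fr_\omega$ to $\Gamma\cap V$
therefore tends to $0$ as $n\to\infty$, uniformly over
$\omega\in\cB_n(\Gamma)$. Multiplying by $n-k+1$ gives $d_n=o(n)$.

Let $\sigma_n$ be a word of margin $d_n+2k$ from
Lemma~\ref{lem:spacer}, so that $\abs{\sigma_n}=o(n)$. For $\omega$ and
$x$ as above, $2c(\sigma_n)+x$ has margin $2d_n+4k$ by (M3). The vector
$c(\sigma_n\omega\sigma_n)$ lies in $V\subseteq W$ by \eqref{eq:ends},
and is within distance $d_n+2(k-1)$ of $2c(\sigma_n)+x$ by
\eqref{eq:seams}. By (M1) it has margin $k$.
\end{IEEEproof}

\subsection{Block Encoders}

\begin{construction}
For $n\geq k$, let
\[
S_n=\{\sigma_n\omega\sigma_n ~:~ \omega\in\cB_n(\Gamma)\}.
\]
Its elements, the \emph{blocks}, have length $L_n=n+2\abs{\sigma_n}$.
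\end{construction}

The following theorem contains \cite[Corollaries~11 and~15]{EMS18}.

\begin{theorem}
\label{th:block}
Let $\Gamma$ be closed, convex, and fat, or let it be convex and thick.
Then $S_n^+\subseteq\cB(\Gamma)$ for all $n\geq k$, and
\[
\limsup_{n\to\infty}\ccap(S_n^+)=\ccap(\cB(\Gamma)).
\]
Consequently, there are block encoders for $\Gamma$ with rate
arbitrarily close to $\ccap(\cB(\Gamma))$, and
$\ccap^\subseteq(\Gamma)=\ccap(\cB(\Gamma))$.
\end{theorem}

\begin{IEEEproof}
A word of $S_n^+$ begins and ends with $\sigma_n$, so it is shift
invariant. Its blocks are robust and cover it, so it is robust by
Lemma~\ref{lem:glue}. Next,
\[
\ccap(S_n^+)=\frac{\log_2\abs{\cB_n(\Gamma)}}{L_n},
\]
and $L_n/n\to1$, so the upper limit is $\ccap(\cB(\Gamma))$ by
definition. The language $S_n^+$ is presented by one vertex with a loop
for each block. An encoder is obtained by assigning distinct blocks to
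the binary strings of length $\lfloor\log_2\abs{S_n}\rfloor$. Finally,
no subset of $\cB(\Gamma)$ has capacity larger than
$\ccap(\cB(\Gamma))$.
\end{IEEEproof}

In setting (T) we had $d_n=0$. There one spacer serves all $n$, and the
padding adds only a constant number of letters to each block.

\subsection{Sliding-Window Systems}

Here we work in setting (T). Since $W$ is the whole space, the condition
$c(\omega)\in W$ in Lemma~\ref{lem:glue} always holds.

\begin{construction}
For $m\geq k$, let $N_m$ be the set of words all of whose length-$m$
subwords are admissible. Let $Y_m\subseteq N_m$ be the set of words all
of whose length-$m$ subwords are robust.
\end{construction}

Both systems are defined by finite lists of forbidden words, and $N_m$
is the system $N_m(\Gamma)$ of \cite{EMS18}. The next theorem gives
\cite[Theorem~14]{EMS18} in corrected form, together with the eventually
contained systems sought there. It does not require $\Gamma$ to be
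closed.

\begin{theorem}
\label{th:window}
Let $\Gamma$ be convex and thick. Then $Y_m$ is eventually contained in
$\cB(\Gamma)$ for all $m\geq k$, and
\[
\lim_{m\to\infty}\ccap(Y_m)=\lim_{m\to\infty}\ccap(N_m)=\ccap(\cB(\Gamma)).
\]
\end{theorem}

\begin{IEEEproof}
A word of $Y_m$ of length at least $m^2$ splits into at least $m$ robust
words of length $m$ and fewer than $m$ further letters. By
Lemma~\ref{lem:glue} it is admissible, which proves the first claim.

Fix $n$, write $L=L_n$, and let $m\geq 2L^2$. A length-$m$ subword of a
word in $S_n^+$ consists of $j$ whole blocks and $g\leq 2L-2$ further
letters. Since $jL=m-g>(2L-2)L$, we have $j>g$, and the subword is
robust by Lemma~\ref{lem:glue}. Thus $S_n^+\subseteq Y_m$. On the other
hand, every word of $N_m$ splits into words of $\cB_m(\Gamma)$ and fewer
than $m$ further letters. Hence
\[
\ccap(S_n^+)\leq\ccap(Y_m)\leq\ccap(N_m)\leq\frac1m\log_2\abs{\cB_m(\Gamma)}.
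\]
The upper limit of the right-hand side as $m\to\infty$ is
$\ccap(\cB(\Gamma))$. By Theorem~\ref{th:block}, $n$ may be chosen so
that the left-hand side is arbitrarily close to the same value.
\end{IEEEproof}

Finite-state encoders can now be obtained as in \cite{EMS18}, by
applying the state-splitting algorithm \cite[Ch.~5]{LinMar95} to $Y_m$.

\subsection{Two Short Examples}

The first example shows that thickness cannot be replaced by fatness in
Theorem~\ref{th:window}.

\begin{example}
\label{ex:counter}
Let $\Sigma=\{0,1\}$, $k=2$, and $\Gamma=\cPsi$. This set is closed,
convex, and fat. By \eqref{eq:ends}, a word of length at least $2$ is
admissible exactly when its first and last letters agree, so
$\ccap(\cB(\Gamma))=1$. For the same reason every word of $N_m$ has
period $m-1$, so $\ccap(N_m)=0$ for all $m$. Moreover, a language that
is closed under taking subwords and is eventually contained in
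$\cB(\Gamma)$ lies in some $N_m$. No sliding-window construction can
therefore succeed, although Theorem~\ref{th:block} still applies.
\end{example}

Thickness excludes no case that the argument of \cite{EMS18} covers.
That argument uses the set $\Gamma_\epsilon$ of measures whose distance
from $\cP\setminus\Gamma$ exceeds $\epsilon$, and needs
$\cB(\Gamma_\epsilon)$ to be infinite for some $\epsilon>0$. In that
case the empirical distributions of its words have a shift-invariant
limit point, by \eqref{eq:ends}. This point is interior to $\Gamma$, so
$\Gamma$ is thick.

The second example shows that in concrete cases far less padding may be
needed than Lemma~\ref{lem:pad} provides.

\begin{example}
Let $\Sigma=\{0,1\}$, $k=2$, and
$\Gamma=\{\mu\in\cP : \mu(11)\leq0.205\}$, the system of the case study
in \cite{EMS18}. A single $0$ after each admissible word absorbs the
seam, since it adds windows but no occurrence of $11$. The set
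$\cB_7(\Gamma)$ consists of $34$ words with no occurrence of $11$ and
$38$ words with exactly one. As $72\geq2^6$, we obtain a block encoder
of rate $6/8$.
\end{example}

\section{Bounding Capacity from Above}
\label{sec:above}

Let $\Pre(\Gamma)$ be the set of non-empty prefixes of admissible words.
Suppose that $\cL(G)\supseteq\cB(\Gamma)$, where the labels of $G$ have
length $q$. By truncating walks, we see that $\cL(G)$ contains every
word of $\Pre(\Gamma)$ whose length is divisible by $q$. Any word of
$\Pre(\Gamma)$ of length at least $q$ is such a word followed by fewer
than $q$ letters. Therefore
\begin{equation}
\label{eq:pre}
\ccap(\cL(G))\geq\ccap(\Pre(\Gamma)),
\qquad\text{and}\qquad
\cL(G)\supseteq\Pre(\Gamma)\ \text{ if } q=1.
\end{equation}
It remains to identify $\Pre(\Gamma)$. For fat systems a spacer does
this, and we recover \cite[Theorem~20]{EMS18}. Neither convexity nor
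closedness is assumed.

\begin{theorem}
\label{th:above}
Let $\Gamma$ be fat. Then $\Pre(\Gamma)=\Sigma^+$. Consequently, a fully
constrained system containing $\cB(\Gamma)$ forbids no word, and
$\ccap^\supseteq(\Gamma)=\log_2\abs{\Sigma}$.
\end{theorem}

\begin{IEEEproof}
Take $W=V$. Let $\alpha$ be a word, extended if necessary so that
$\abs{\alpha}\geq k$, and let $\sigma$ be a word of margin
$2\abs{\alpha}$ from Lemma~\ref{lem:spacer}. The vector
$c(\alpha\sigma\alpha)$ lies in $V$ by \eqref{eq:ends}, and is at
distance $2\abs{\alpha}$ from $c(\sigma)$ by \eqref{eq:seams}. Hence
$\alpha\sigma\alpha$ is admissible. The remaining claims follow from
\eqref{eq:pre}.
\end{IEEEproof}

\section{Allowing Forbidden Words}
\label{sec:ess}

When $\Gamma$ is not fat, some words of length $k$ may occur in no
admissible word. The \emph{essential graph} $G_{\ess}(\Gamma)$ of
\cite{EMS18} is the subgraph of the de Bruijn graph formed by the edges
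$\phi\in\Sigma^k$ that do occur in an admissible word, each labeled by
its first letter. The label of a walk in this graph is the word it
spells, with the last $k-1$ letters removed. Additivity of count vectors
gives a direct proof of \cite[Corollary~31]{EMS18}.

\begin{theorem}
\label{th:ess}
Let $\Gamma\subseteq\cPsi$ be convex. Then
$\Pre(\Gamma)=\cL(G_{\ess}(\Gamma))$. Consequently, this is the smallest
language that contains $\cB(\Gamma)$ and is presented by a graph with
single-letter labels, and
$\ccap^\supseteq(\Gamma)=\ccap(\cL(G_{\ess}(\Gamma)))$.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:ends}, every admissible word is spelled by a closed walk in
$G_{\ess}(\Gamma)$. Going around this walk repeatedly produces a label
that begins with the word. Thus
$\Pre(\Gamma)\subseteq\cL(G_{\ess}(\Gamma))$.

Conversely, let $\alpha$ be the label of a walk $\phi_1,\dots,\phi_n$ in
$G_{\ess}(\Gamma)$. Each edge $\phi_i$ lies on the closed walk of some
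admissible word $\omega_i$. Let $\pi_i$ be the rest of that closed walk,
a possibly empty walk from the head of $\phi_i$ back to its tail. Then
\[
\phi_1,\dots,\phi_n,\pi_n,\dots,\pi_1
\]
is a walk. The word it spells begins with $\alpha$ and has count vector
$\sum_i c(\omega_i)$, which lies in $C$ by convexity. Hence
$\alpha\in\Pre(\Gamma)$. The remaining claims follow from
\eqref{eq:pre}.
\end{IEEEproof}

\section{Conclusions and Discussion}
\label{sec:conc}

The results on contained and containing systems for a fat SCS have a
common source: a word of large margin stays admissible under any bounded
disturbance that keeps its count vector in $W$. From below, the
disturbance is a seam between two blocks. From above, it is an arbitrary
prefix. The two choices of $W$ also explain why block codes need only
fatness while sliding windows need more. A block code controls both ends
of every codeword, whereas a window may start and stop anywhere.

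Our argument never evaluates the capacity, and the formula of
\cite{EMS16} remains the way to compute it. We have not treated the
extension of the encoders to relatively fat systems, which is outlined
informally in \cite[Sec.~V]{EMS18}. Nor have we tried to minimize the
spacer length or the window length, both of which affect the complexity
of the encoders.

\begin{thebibliography}{11}

\bibitem{BuzSie17}
S.~Buzaglo and P.~H. Siegel, ``Weakly constrained codes via row-by-row
coding,'' in \emph{Proc. IEEE Inf. Theory Workshop (ITW)}, 2017.

\bibitem{DemZei98}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd~ed. Springer, 1998.

\bibitem{EKW94}
A.~Eizenberg, Y.~Kifer, and B.~Weiss, ``Large deviations for
$\mathbb{Z}^d$-actions,'' \emph{Comm. Math. Phys.}, vol.~164,
pp.~433--454, 1994.

\bibitem{EMS16}
O.~Elishco, T.~Meyerovitch, and M.~Schwartz, ``Semiconstrained
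systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4,
pp.~1688--1702, 2016.

\bibitem{EMS18}
O.~Elishco, T.~Meyerovitch, and M.~Schwartz, ``Encoding semiconstrained
systems,'' arXiv:1601.05594, 2016. Published as ``On encoding
semiconstrained systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~4, pp.~2474--2484, 2018.

\bibitem{Imm04}
K.~A.~S. Immink, \emph{Codes for Mass Data Storage Systems}, 2nd~ed.
Shannon Foundation Publishers, 2004.

\bibitem{Lan73}
O.~E. Lanford, ``Entropy and equilibrium states in classical statistical
mechanics,'' in \emph{Statistical Mechanics and Mathematical Problems},
Lecture Notes in Physics, vol.~20. Springer, 1973, pp.~1--113.

\bibitem{LinMar95}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and
Coding}. Cambridge University Press, 1995.

\bibitem{MarRot92}
B.~H. Marcus and R.~M. Roth, ``Improved Gilbert--Varshamov bound for
constrained systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~4,
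pp.~1213--1221, 1992.

\bibitem{MJKL26}
P.~Mishra, S.~Jaggi, N.~Kashyap, and M.~Langberg, ``Error-correcting
weakly constrained codes: Constructions and achievable rates,''
arXiv:2605.09113, 2026.

\bibitem{PfiSul05}
C.-E. Pfister and W.~G. Sullivan, ``Large deviations estimates for
dynamical systems without the specification property. Application to the
$\beta$-shifts,'' \emph{Nonlinearity}, vol.~18, pp.~237--261, 2005.

\end{thebibliography}

\end{document}
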